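\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{P}^1}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Cancellation and homotopy rigidity without unique decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wu stated that connected $p$-local $H$-spaces and simply connected
$p$-local co-$H$-spaces of finite type decompose uniquely into irreducible
factors. We show that both statements are false at every prime. A decomposition
always exists. It is unique if the rational rank is at most $3$ in each degree,
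and it need not be unique in rank $4$. Cancellation holds with no restriction on
the rank, by a compactness argument and the Krull--Schmidt theorem for finite
modules. The same argument gives short proofs, at full strength, of the
theorems of Huang and Wu on the homotopy rigidity of $\Sigma\Omega$, $\Omega$,
$\Omega\Sigma$ and $\Sigma$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Unique decomposition and cancellation are different properties. For
example, finitely generated modules over a Noetherian local ring can always be
cancelled, while their decompositions may fail to be unique when the ring is not
complete \cite{Evans}. In homotopy theory, Wilkerson \cite{Wilk} proved unique
decomposition for finite $p$-local $H$-spaces and co-$H$-spaces, and Gray
\cite{Gray} proved it for $p$-complete ones of finite type. The main theorem of
Huang and Wu \cite[Theorem 1.1]{HW} asserts it for all $p$-local ones of finite
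type.

That theorem cannot be proved as stated, because it is false. We give
counterexamples, and we prove a corrected version by a short direct argument.

Throughout, $\C$ is one of the following two classes of spaces, with the
indicated sum $\oplus$ and groups $G_n$:
\begin{itemize}
\item[(H)] connected $p$-local $H$-spaces of finite type, where $\oplus$ is the
weak product and $G_n(X)=\pi_n(X)$;
\item[(C)] simply connected $p$-local co-$H$-spaces of finite type, where
$\oplus$ is the wedge and $G_n(X)=\tilde H_n(X;\Z)$.
\end{itemize}
Finite type means that each $G_n(X)$ is finitely generated over $\Zl$. The
\emph{rank} of $X$ is $\sup_n\dim_\Q G_n(X)\otimes\Q$. A noncontractible
$Z\in\C$ is \emph{irreducible} if it is not equivalent to a sum of two
noncontractible spaces. It is \emph{prime} if, whenever it is a retract of
$Y\oplus Y'$ with $Y,Y'\in\C$, it is a retract of $Y$ or of $Y'$.

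\begin{theorem}[Theorems \ref{exist}, \ref{unique} and \ref{counter}]\label{A}
In both cases, and at every prime $p$, the following hold.
\begin{enumerate}
\item Every $X\in\C$ is equivalent to a sum of irreducible spaces.
\item The factors are unique up to order and equivalence if $X$ has rank at most
$3$, or if the factors in one such decomposition are all prime.
\item There is an $X\in\C$ of rank $4$ for which they are not unique. It is an
infinite loop space in case \textup{(H)} and a suspension in case \textup{(C)}.
\end{enumerate}
\end{theorem}

As for modules, cancellation survives.

\begin{theorem}[Theorem \ref{cancel}]
If $X,Y,Z\in\C$ and $X\oplus Z\simeq Y\oplus Z$, then $X\simeq Y$.
\end{theorem}

The chief application of unique decomposition in \cite{HW} is to homotopy
rigidity, which Grbi\'c and Wu \cite{GW} had established for $\Sigma\Omega$ on
finite $p$-local co-$H$-spaces. The proofs in \cite{HW} rely on the false
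statement, but the conclusions are correct.

\begin{theorem}[Theorems \ref{rigidC} and \ref{rigidH}]
Let $X,Y\in\C$.
\begin{enumerate}
\item In case \textup{(C)}, each of $\Sigma\Omega X\simeq\Sigma\Omega Y$ and
$\Omega X\simeq\Omega Y$ implies $X\simeq Y$.
\item In case \textup{(H)}, each of $\Omega\Sigma X\simeq\Omega\Sigma Y$ and
$\Sigma X\simeq\Sigma Y$ implies $X\simeq Y$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.4]{HW}. We also recover its extension to functorial
retracts of $\Omega\Sigma$ \cite[Theorem 1.5]{HW}. Each proof is one induction on
the degree, and uses no irreducible factors, no Hilton--Milnor theorem and no
infinite suspension splitting. The $p$-local version of Gray's correspondence
\cite[Theorems 1.2 and 1.3]{HW} was also deduced from the false statement, and we
make no claim about it.

Several ideas below come from earlier work. The closest precedent for Theorem
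\ref{A}(3) is an example of Adams and Kuhn \cite[\S4]{AK}: an indecomposable
$p$-local spectrum of finite type whose endomorphism ring is not local.
Franeti\v{c} and Pave\v{s}i\'c \cite[Example 3.5]{FP} asked for such an example
among $H$-spaces or co-$H$-spaces, and Remark \ref{gap} supplies both. The
arithmetic in our example follows the classical failures of the Krull--Schmidt
theorem over incomplete rings. The contrast between $S^3$ and $K(\Z,3)$ that
realizes it is familiar from the study of spaces with the same $n$-type for all
$n$; see \cite{MM}. Splitting by telescopes is Wilkerson's method \cite{Wilk}.
Compactness of sets of maps is used for $p$-complete spaces in \cite{AK,Gray}.
The passage from retracts to modules over a ring of induced maps appears in
\cite{FP}, together with uniqueness theorems for strongly indecomposable factors,
of which the second clause of Theorem \ref{A}(2) is a variant. What we add to
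these methods is that compactness holds for $p$-local spaces too, once maps are
replaced by their effect on mod $p$ primitives.

Section 2 proves cancellation and the positive parts of Theorem \ref{A}, and
Section 3 constructs the counterexamples. Sections 4 and 5 treat rigidity, and
use Section 2 only up to Lemma \ref{trunc}. Spaces are pointed and of CW homotopy
type, and maps and retracts are taken up to homotopy. Maps need not preserve
multiplications or comultiplications. Homology and cohomology have coefficients
in $\F$ unless others are shown, and $\Z_p$ denotes the $p$-adic integers.

\section{Cancellation and decomposition theorems}

\noindent We use three standard facts about $X,Y\in\C$.
\begin{itemize}
\item[(a)] A map $X\to Y$ is an equivalence if it is an isomorphism on $G_*$, or
on mod $p$ homology.
\item[(b)] The multiplication of $Y$, or the comultiplication of $X$, gives an
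addition on $[X,Y]$ with $G_*(f+g)=G_*f+G_*g$. It need not be associative. Since
the shear map is an equivalence, each $f$ has a negative $f'$, with $f+f'=0$. So
for a self-map $a$, every integer polynomial in $G_*a$ is induced by a self-map.
\item[(c)] If $i\colon Z\to X$ and $r\colon X\to Z$ satisfy $ri=1$, then
$X\simeq Z\oplus Z'$ with $Z,Z'\in\C$. In case (H), $Z'$ is the fibre of $r$, and
$i$ becomes the inclusion of $Z$. In case (C), $Z'$ is the cofibre of $i$, and
$r$ becomes the projection to $Z$.
\end{itemize}

Let $V(X)\subset\tilde H_*(X)$ be the graded space of primitive elements. In case
(C) it is all of $\tilde H_*(X)$. In both cases
\[
V(X\oplus Y)=V(X)\oplus V(Y),\qquad V(f+g)=Vf+Vg .
\]
If $Vf$ is injective in degrees $\le n$, then so is $H_*f$, because an element of
least degree in the kernel of a coalgebra map is primitive.

\begin{definition}
For $X,Y\in\C$, let
\[
h(X,Y)=\{Vf\mid f\colon X\to Y\}\subset\prod_{k\ge1}\Hom(V_kX,V_kY),
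\]
and let $h_n(X,Y)$ be its image in the product over $k\le n$. Write $X\sim_nY$ if
there are maps $X\to Y$ and $Y\to X$ that are injective on $V$ in degrees $\le n$.
\end{definition}

Both $h(X,Y)$ and $h_n(X,Y)$ are $\F$-vector spaces, and the second is finite. We
give the product of the finite sets $\Hom(V_kX,V_kY)$ the product topology.

\begin{lemma}\label{compact}
The subspace $h(X,Y)$ is compact.
\end{lemma}

\begin{proof}
Let $Y\langle n\rangle$ be the $n$-connected cover of $Y$ and $P_nY$ its $n$-th
Postnikov section. In case (H), the maps $Y\langle n\rangle\to Y\to P_nY$ and
$Y\langle n\rangle\to K(\pi_{n+1}Y,n+1)$ are $H$-maps for the induced
multiplications. So in both cases they induce additive maps on $[X,-]$, and the
elements of $[X,Y\langle n\rangle]$ have negatives.

Let $F_n\subset h(X,Y)$ be the image of $[X,Y\langle n\rangle]$. These are
subspaces with $h(X,Y)=F_0\supset F_1\supset\cdots$, and the elements of $F_n$
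vanish in degrees $\le n$.

We claim that $F_n/F_{n+1}$ is finite. The image $B$ of $[X,Y\langle n\rangle]$
in $H^{n+1}(X;\pi_{n+1}Y)$ is a subgroup. If $f$ and $g$ have the same image in
$B$, then $f+g'$ lifts to $Y\langle n+1\rangle$, so $f$ and $g$ have the same
image in $F_n/F_{n+1}$. Hence $F_n/F_{n+1}$ is a quotient of $B/pB$. The latter
is finite, since $B\otimes\Zl$ is a submodule of the finitely generated
$\Zl$-module $H^{n+1}(X;\pi_{n+1}Y)$.

Choose finite sets $S_n\subset F_n$ of representatives for $F_n/F_{n+1}$. The map
$(s_n)\mapsto\sum_n s_n$ is defined and continuous on the compact space
$\prod_nS_n$. By successive approximation its image contains $h(X,Y)$. It remains
to realize every such sum by a map.

Write $s_n=Vf_n$, where $f_n$ factors through $Y\langle n\rangle$, and put
$t_0=f_0$ and $t_n=t_{n-1}+f_n$. Then $t_n$ and $t_{n-1}$ agree in
$[X,P_{n-1}Y]$. Since $[X,Y]\to\lim_n[X,P_nY]$ is onto, some $t\colon X\to Y$
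agrees with $t_n$ in $[X,P_nY]$ for every $n$. The map $Y\to P_nY$ is a homology
isomorphism in degrees $\le n$, so $Vt=Vt_n$ in those degrees. Thus
$Vt=\sum_ns_n$.
\end{proof}

\begin{proposition}\label{limit}
If $X\sim_nY$ for all $n$, then $X\simeq Y$.
\end{proposition}

\begin{proof}
The elements of $h(X,Y)$ that are injective in degrees $\le n$ form a decreasing
sequence of nonempty closed sets. By Lemma \ref{compact}, some $f\colon X\to Y$
is injective on $V$, hence on homology. By symmetry, $H_k(X)$ and $H_k(Y)$ have
the same finite dimension for each $k$. So $f$ is an equivalence by (a).
\end{proof}

\begin{lemma}\label{trunc}
If $X\oplus X'\simeq Y\oplus Y'$ and $X'\sim_nY'$, then $X\sim_nY$.
\end{lemma}

\begin{proof}
Put $W=X\oplus X'$. Each $h_n(W,Z)$ is a finite right module over the ring
$R=h_n(W,W)$, and
\[
h_n(W,X)\oplus h_n(W,X')\cong h_n(W,Y)\oplus h_n(W,Y').
\]
The given maps between $X'$ and $Y'$ embed each of $h_n(W,X')$ and $h_n(W,Y')$ in
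the other, so these finite modules are isomorphic. The Krull--Schmidt theorem for
modules of finite length now gives an isomorphism
$\phi\colon h_n(W,X)\to h_n(W,Y)$.

Let $i\in h_n(X,W)$ and $r\in h_n(W,X)$ be induced by the inclusion and the
projection. For $x\in h_n(W,X)$ we have $x=r(ix)$ with $ix\in R$. Therefore
$\phi(x)=fx$, where $f=\phi(r)i\in h_n(X,Y)$. As $Y$ is also a retract of $W$,
the inverse $\phi^{-1}$ is likewise composition with some $g\in h_n(Y,X)$. From
$gfr=r$ we get $gf=1$, and symmetrically $fg=1$.
\end{proof}

\begin{theorem}\label{cancel}
If $X\oplus Z\simeq Y\oplus Z$, then $X\simeq Y$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{trunc} for every $n$, and then Proposition \ref{limit}.
\end{proof}

We turn to decompositions. Put $d_n(X)=\sum_{k\le n}\dim G_k(X)\otimes\F$. This
number is additive under $\oplus$, and it vanishes exactly when $X$ is
$n$-connected. In particular, in any decomposition of $X\in\C$, all but finitely
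many factors are $n$-connected.

\begin{theorem}\label{exist}
Every $X\in\C$ is equivalent to a sum of irreducible spaces.
\end{theorem}

\begin{proof}
A point is the empty sum. Otherwise let $c$ be least with $G_c(X)\neq0$. We first
find an irreducible retract $Z$ with $G_c(Z)\ne0$.

Put $X_0=X$. Among the retracts of $X_{n-1}$ with $G_c\ne0$, let $X_n$ be one
that minimizes $d_n$. Then
\begin{equation}\label{minimal}
d_n(Y)=d_n(X_n)\quad\text{for every retract $Y$ of $X_n$ with $G_c(Y)\ne0$.}
\end{equation}
In particular, the complement of $X_{n+1}$ in $X_n$ is $n$-connected. So the
inclusion and the retraction between these two spaces are inverse isomorphisms on
$\pi_k$ for $k<n$.

Let $\bar Z$ be a CW model of the homotopy limit of the inclusions, and let $Z$
be the telescope of the retractions. The composite $\bar Z\to X_n\to Z$ does not
depend on $n$, and taking $n$ large shows that it is an isomorphism on each
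$\pi_k$. Hence $Z$ is a retract of every $X_n$, and $G_c(Z)\ne0$. If
$Z\simeq Y\oplus Y'$, say with $G_c(Y)\ne0$, then \eqref{minimal} gives
$d_n(Y)=d_n(Z)$ for all $n$. So $Y'$ is contractible, and $Z$ is irreducible.

Split off $Z_1=Z$ by (c), and repeat with the complement to obtain
$Z_2,Z_3,\dots$. Each step lowers the first nonzero $d_n$, so either the process
stops or the connectivity of the complements tends to infinity. The resulting map
$X\to\prod Z_i$ in case (H), or $\bigvee Z_i\to X$ in case (C), is then an
isomorphism on $G_*$. For the same reason of connectivity, the product is weakly
equivalent to the weak product.
\end{proof}

Uniqueness rests on the following form of Fitting's lemma.

\begin{lemma}\label{fitting}
Let $Z\in\C$ be irreducible, and let $\alpha=G_*a$ for a self-map $a$ of $Z$. If
all eigenvalues of $\alpha$ on each $G_n(Z)\otimes\Q$ are rational, then $\alpha$
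or $1-\alpha$ is an automorphism of $G_*(Z)$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\Z[t]$ consist of the polynomials that reduce mod $p$ to a
nonzero monomial, and let $\mathcal W$ consist of those with constant term prime
to $p$. Both sets are closed under products. For $u\in\mathcal U$ and
$w\in\mathcal W$ there are $x,y\in\Z[t]$ with $xu+yw\equiv1\pmod p$. By
Nakayama's lemma,
\begin{equation}\label{bezout}
(xu+yw)(\alpha)\text{ is invertible on every $\alpha$-invariant submodule of }
G_n(Z).
\end{equation}

The eigenvalues of $\alpha$ are rational and integral over $\Zl$, so they lie in
$\Zl$. Up to a unit, the characteristic polynomial on $G_n(Z)\otimes\Q$ is thus a
product of linear factors, each in $\mathcal U$ or $\mathcal W$. Its value at
$\alpha$ maps $G_n(Z)$ into the torsion subgroup. That subgroup is finite, so it
is killed by $\alpha^k(1-\alpha^l)$ for some $k,l\ge1$. Hence
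$u_n(\alpha)w_n(\alpha)=0$ on $G_n(Z)$ for some $u_n\in\mathcal U$ and
$w_n\in\mathcal W$. Now \eqref{bezout} gives
\[
G_n(Z)=G_n'\oplus G_n'',\qquad G_n'=\ker w_n(\alpha),\quad G_n''=\ker u_n(\alpha).
\]
It also shows that $u(\alpha)$ is invertible on $G'_n$ for every
$u\in\mathcal U$, and that $w(\alpha)$ is invertible on $G''_n$ for every
$w\in\mathcal W$.

Using (b), form the telescope $Z'$ of a sequence of self-maps of $Z$ whose $m$-th
term induces $(u_1\cdots u_m)(\alpha)$. All these maps are invertible on $G_n'$,
and those with $m\ge n$ kill $G_n''$. So $Z\to Z'$ kills $G''_n$ and maps $G_n'$
isomorphically onto $G_n(Z')$. In the same way the $w_m$ give a map $Z\to Z''$,
with the two summands interchanged. Then $Z\to Z'\times Z''$ in case (H), or
$Z\to Z\vee Z\to Z'\vee Z''$ in case (C), is an equivalence. Irreducibility forces
$G_*''=0$ or $G_*'=0$. The lemma follows, since $t\in\mathcal U$ and
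$1-t\in\mathcal W$.
\end{proof}

\begin{lemma}\label{three}
If $Y\oplus Y'\in\C$ has rank at most $3$, then each of its irreducible retracts
$Z$ is a retract of $Y$ or of $Y'$.
\end{lemma}

\begin{proof}
The canonical composites $Z\to Y\to Z$ and $Z\to Y'\to Z$ induce maps $\alpha$
and $1-\alpha$ on $G_*(Z)$. For each $n$, one of $G_n(Y)\otimes\Q$ and
$G_n(Y')\otimes\Q$ has dimension at most $1$. So one of $\alpha$ and $1-\alpha$
has rank at most $1$ on $G_n(Z)\otimes\Q$. Every eigenvalue of such a map is $0$
or its trace, and hence is rational. By Lemma \ref{fitting}, one of the two
composites is an equivalence.
\end{proof}

\begin{theorem}\label{unique}
Let $X\simeq\bigoplus_iZ_i\simeq\bigoplus_jY_j$ be decompositions of $X\in\C$
into irreducible spaces. Suppose that $X$ has rank at most $3$, or that all the
$Z_i$ are prime. Then there is a bijection $\sigma$ with
$Z_i\simeq Y_{\sigma(i)}$ for all $i$.
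\end{theorem}

\begin{proof}
Suppose $Z_1$ is a retract of no $Y_j$. Repeated use of Lemma \ref{three}, or of
primality, makes it a retract of $\bigoplus_{j>m}Y_j$ for every $m$. This is
impossible by connectivity. So $Z_1$ is a retract of some $Y_{\sigma(1)}$, and
$Z_1\simeq Y_{\sigma(1)}$ by (c). Cancel this factor by Theorem \ref{cancel} and
continue with $Z_2,Z_3,\dots$. We obtain an injection $\sigma$. It is onto
because $\sum_id_n(Z_i)=\sum_jd_n(Y_j)$ for all $n$.
\end{proof}

\section{Failure of unique decomposition in rank four}

\noindent We build spaces whose self-maps preserve an irrational $p$-adic line in
the bottom homotopy group. The input is the theorem of Anderson and Hodgkin
\cite{AH} that the reduced mod $p$ complex $K$-homology of $K(\Z,3)$ is zero.

In this section spheres are $p$-local, and $\St$ means $Sq^2$ if $p=2$. Put
$K=K(\Zl,3)$, and extend a generator of $\pi_3(K)$ to a cofibre sequence
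\[
S^3\longrightarrow K\longrightarrow T\stackrel{\partial}{\longrightarrow}S^4
\longrightarrow\Sigma K .
\]
The space $T$ is $4$-connected. Its reduced integral homology groups are finite
$p$-groups, since $S^3\to K$ is a rational equivalence. Let
$\gamma\colon S^{2p+1}\to S^4$ be $\alpha_1$ for odd $p$ and $\eta$ for $p=2$.
Then $\St$ is nonzero on the bottom class of the mapping cone $C_\gamma$, as it
is on that of $\Sigma K$.

For a torsion-free abelian group $B$, let $M(B)$ be the simply connected Moore
space with $H_3(M(B);\Z)=B$. The map $[M(B),M(B')]\to\Hom(B,B')$ is onto, with
kernel $\operatorname{Ext}(B,B'/2)=0$. So $M$ is a functor to the homotopy
category, and it takes direct sums to wedges. For the reduced homology theory
$k_*$ of any spectrum there is a natural isomorphism
\begin{equation}\label{kunneth}
k_{n+3}(X\wedge M(B))\cong k_n(X)\otimes B .
\end{equation}

\begin{definition}
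A \emph{triple} $\tau=(L,N,L')$ consists of a finitely generated free
$\Zl$-module $L$, a $\Z_p$-submodule $N$ of $\hat L=L\otimes\Z_p$, and a
$\Zl$-submodule $L'$ of $L$. Let $D(\tau)$ be the cofibre of the map
\begin{equation}\label{attach}
\big(T\wedge M(N)\big)\vee\big(S^{2p+1}\wedge M(L')\big)\longrightarrow
S^4\wedge M(L)
\end{equation}
which on the second summand is $\gamma\wedge M(L'\subset L)$, and on the first is
\[
T\wedge M(N)\longrightarrow T\wedge M(\hat L)\stackrel{\simeq}{\longleftarrow}
T\wedge M(L)\stackrel{\partial\wedge1}{\longrightarrow}S^4\wedge M(L).
\]
\end{definition}

The middle arrow is an equivalence by \eqref{kunneth}, because the reduced
integral homology groups of $T$ are finite $p$-groups. The map \eqref{attach} is
natural in $\tau$ up to homotopy. So isomorphic triples give equivalent spaces,
and $D(\tau\oplus\tau')\simeq D(\tau)\vee D(\tau')$.

The source of \eqref{attach} is $7$-connected. Thus $D=D(\tau)$ is $6$-connected,
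with $\pi_7(D)=L$. By \eqref{kunneth} it is $p$-local of finite type, and its
reduced rational homology consists of $L\otimes\Q$ in degree $7$ and
$L'\otimes\Q$ in degree $2p+5$. Define
\[
X(\tau)=\Omega^\infty\Sigma^\infty D,\ \ c=7\ \text{ in case (H)};\qquad
X(\tau)=\Sigma D,\ \ c=8\ \text{ in case (C)}.
\]
Then $X(\tau)\in\C$ is $(c-1)$-connected with $\pi_c=L$, its rank is that of $L$,
and $X(\tau\oplus\tau')\simeq X(\tau)\oplus X(\tau')$.

\begin{lemma}\label{invariants}
Let $X=X(L,N,L')$.
\begin{enumerate}
\item The endomorphism of $\hat L=\pi_c(X)\otimes\Z_p$ induced by any self-map of
$X$ carries $N$ into $N$.
\item The rank of $\St$ on $H^c(X)$ is the dimension of the subspace of $L/p$
spanned by the images of $N$ and $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k_*$ be reduced complex $K$-homology with coefficients in $\Z/p^s$. The
Anderson--Hodgkin theorem and induction on $s$ give $k_*(K)=0$. So $\partial$
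induces an isomorphism $k_4(T)\cong k_4(S^4)=\Z/p^s$. Also $k_4(S^{2p+1})=0$ by
parity. By \eqref{kunneth}, the map \eqref{attach} therefore induces on $k_7$ the
natural map
\[
N/p^s\longrightarrow\hat L/p^s=L/p^s .
\]
By exactness, the Hurewicz map $L=\pi_7(D)\to k_7(D)$ has kernel
$L\cap(N+p^s\hat L)$.

The Hurewicz map $\pi_c(X)\to k_c(X)$ has the same kernel. In case (C) this is
the suspension isomorphism. In case (H) it holds because
$D\to\Omega^\infty\Sigma^\infty D$ has a stable left inverse. Every self-map of
$X$ preserves this kernel, so it preserves the image of $N$ in $L/p^s$. Hence it
carries $N$ into $\bigcap_s(N+p^s\hat L)=N$.

(2) Suspension in case (C), and the stable left inverse in case (H), reduce the
claim to the same statement for $H^7(D)=\Hom(L,\F)$. Let $D_1$ and $D_2$ be the
cofibres of \eqref{attach} on the two summands. Then $H^*(D)=H^*(D_1)\oplus
H^*(D_2)$ in degree $2p+5$. There are maps of cofibres
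\[
D_1\to\Sigma K\wedge M(L),\qquad D_2\to C_\gamma\wedge M(L),
\]
which are the identity on $H^7$. In either target, $u\in\Hom(L,\F)$ corresponds
to $\iota\otimes u$, where $\iota$ is the bottom class, and
$\St(\iota\otimes u)=\St\iota\otimes u$ with $\St\iota\ne0$. These classes pull
back to $\St\iota\otimes u|_N$ and $\St\iota\otimes u|_{L'}$, where $u$ is
extended to $\hat L$. So $\St u=0$ in $D$ exactly when $u$ vanishes on both $N$
and $L'$.
\end{proof}

We now choose the triples. The polynomial $t^2-t+p$ has negative discriminant,
and so has no rational root. By Hensel's lemma it has roots
$\theta_0,\theta_1\in\Z_p$ with $\theta_i\equiv i\pmod p$. Put $L=\Zl^2$ and
\[
\Theta=\begin{pmatrix}0&1\\-p&1\end{pmatrix},\qquad
v_i=\begin{pmatrix}1\\ \theta_i\end{pmatrix}\in\hat L,\qquad\text{so that }
\Theta v_i=\theta_iv_i .
\]
For $a,b\in\{0,1\}$, let $N_a=p^a\Z_pv_0$. Let $L_b\subset L$ be the preimage of
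the span of $p^bv_1$ in $L/p$; thus $L_1=pL$. Put $X_{ab}=X(L,N_a,L_b)$.

\begin{theorem}\label{counter}
There is an equivalence $X_{00}\oplus X_{11}\simeq X_{01}\oplus X_{10}$. This
space has rank $4$, and its decomposition into irreducible factors is not unique.
\end{theorem}

\begin{proof}
Consider
\[
\Gamma(t)=\begin{pmatrix}1-t^2&t\\-t&1\end{pmatrix}\in SL_2(\Z[t]).
\]
The block matrix $g=\Gamma(\Theta)$ is an automorphism of $L\oplus L$. On the
vectors $(xv_i,yv_i)$ it acts by applying $\Gamma(\theta_i)$ to $(x,y)$. Since
$\Gamma(\theta_0)$ is the identity mod $p$, the map $g$ carries $N_0\oplus N_1$
onto itself. Since $g(v_1,0)\equiv(0,-v_1)\pmod p$, it carries $L_0\oplus L_1$
onto $L_1\oplus L_0$. So $g$ is an isomorphism of triples, which gives the
equivalence.

Decompose $X_{ab}$ into irreducible factors by Theorem \ref{exist}. Each factor
determines a self-map of $X_{ab}$, which induces an idempotent $e$ on $\pi_c=L$.
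By Lemma \ref{invariants}(1), $ev_0=\lambda v_0$ for a scalar $\lambda$, and
$\lambda\in\{0,1\}$ because $e^2=e$. The matrix $e-\lambda$ has rational entries
and kills $v_0$. As $\theta_0$ is irrational, $e=\lambda$. Hence exactly one
factor $Z_{ab}$ of $X_{ab}$ has $\pi_c\ne0$.

The projection $X_{ab}\to Z_{ab}$ is injective on cohomology and bijective on
$H^c$. The vectors $v_0$ and $v_1$ are independent mod $p$. So by Lemma
\ref{invariants}(2), $\St$ has rank $2-a-b$ on $H^c(Z_{ab})$. It follows that the
factor $Z_{00}$ on the left side of the equivalence is equivalent neither to
$Z_{01}$ nor to $Z_{10}$. These are the only factors with $\pi_c\ne0$ on the right
side.
\end{proof}

\begin{remark}\label{gap}
The irreducible space $Z_{00}$ is a retract of $X_{01}\oplus X_{10}$, but the
rank of $\St$ shows that it is a retract of neither summand. So it is not prime,
contrary to \cite[Lemma 2.4]{HW}. Moreover, the identity of $G_*(Z_{00})$ is a sum
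of two noninvertible induced maps, so the ring of induced maps is not local. This
answers the question in \cite[Example 3.5]{FP}.

The proof in \cite{HW} asserts that a sufficiently high Postnikov section of an
irreducible $H$-space has only one irreducible factor with homotopy below a given
degree (that is, $N_{m,n}=1$ for large $m$). This step fails for $Z_{00}$. If one
irreducible factor of $P_mZ_{00}$ carried all of $\pi_7$, then by Wilkerson's
theorem it would be a retract of $P_mX_{01}$ or $P_mX_{10}$. For $m\ge2p+5$ the
rank of $\St$ again rules this out.
\end{remark}

\section{Rigidity of $\Sigma\Omega$ on co-$H$-spaces}

\noindent Here $\C$ is as in case (C). For $X\in\C$, the evaluation
$\varepsilon\colon\Sigma\Omega X\to X$ has a right inverse \cite{Ganea}. Let
$J(X)$ be the kernel of $\varepsilon_*$ on homology; it is natural for all maps.
Recall the Bott--Samelson theorem \cite{BS}: for connected $Z$, the suspension
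map $E\colon Z\to\Omega\Sigma Z$ identifies $H_*(\Omega\Sigma Z)$ with the tensor
algebra on $\tilde H_*(Z)$.

\begin{lemma}\label{gain}
If a map $f\colon X\to Y$ in $\C$ is injective on homology in degrees $\le n$,
then $J(f)$ is injective in degrees $\le n+1$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $H_*(\Omega X)$. The homology suspension and
the Pontryagin product give natural maps
\[
I/I^2\to\Sigma^{-1}\tilde H_*(X),\qquad (I/I^2)^{\otimes k}\to I^k/I^{k+1}.
\]
By the Bott--Samelson theorem they are isomorphisms when $X$ is the suspension of
a connected space. They are therefore isomorphisms for retracts of such
suspensions, which include all $X\in\C$ (compare \cite{Berstein}). Thus
$\Sigma^{-1}J(X)=I^2$ has a natural filtration, finite in each degree, with
quotients $(\Sigma^{-1}\tilde H_*(X))^{\otimes k}$ for $k\ge2$. Each tensor factor
has positive degree. So in total degree $\le n$ each factor has degree $\le n-1$,
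and comes from $H_{\le n}(X)$, where $f_*$ is injective.
\end{proof}

\begin{theorem}\label{rigidC}
Let $X$ and $Y$ be simply connected $p$-local co-$H$-spaces of finite type. If
$\Sigma\Omega X\simeq\Sigma\Omega Y$, in particular if $\Omega X\simeq\Omega Y$,
then $X\simeq Y$.
\end{theorem}

\begin{proof}
By (c), $\Sigma\Omega X\simeq X\vee X'$ with $V(X')=J(X)$, and likewise for $Y$.
Thus $X\vee X'\simeq Y\vee Y'$. For $f\colon X\to Y$, the composite
$X'\to\Sigma\Omega X\to\Sigma\Omega Y\to Y'$ induces $J(f)$, and the same holds
for maps $Y\to X$. Lemmas \ref{gain} and \ref{trunc} now give
\[
X\sim_nY\ \Longrightarrow\ X'\sim_{n+1}Y'\ \Longrightarrow\ X\sim_{n+1}Y .
\]
The relation $X\sim_0Y$ is trivially true, so Proposition \ref{limit} applies.
\end{proof}

\section{Rigidity of $\Omega\Sigma$ and its natural retracts on $H$-spaces}

\noindent Here $\C$ is as in case (H). Let $A$ be a homotopy functor on connected
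$p$-local spaces of finite type, with maps
\[
A(X)\stackrel{i}{\longrightarrow}\Omega\Sigma X\stackrel{r}{\longrightarrow}A(X),
\qquad ri=1,
\]
that are natural up to homotopy. Assume that $H_n(A(S^n))\ne0$ for all $n\ge1$.
This covers $\Omega\Sigma$ itself and the good functorial retracts of \cite{HW}.
Put $j=rE\colon X\to A(X)$. The next lemma is trivial when $A=\Omega\Sigma$.

\begin{lemma}\label{natural}
On $V(X)$ we have $i_*j_*=E_*$.
\end{lemma}

\begin{proof}
The map $(irE)_*$ has natural components
$\tilde H_*(X)\to\tilde H_*(X)^{\otimes k}$. The dual of such a component consists
of multilinear cohomology operations
$H^{n_1}\times\dots\times H^{n_k}\to H^{n_1+\dots+n_k}$. Each is given by a class
of degree $n_1+\dots+n_k$ in $\bigotimes_l\tilde H^*(K(\F,n_l))$, so it is a
multiple of the cup product. Hence the components with $k\ge2$ vanish on
primitives, and the component with $k=1$ is a scalar in each degree $n$. This
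scalar is $1$, because $(ir)_*$ is a nonzero idempotent on
$H_n(\Omega\Sigma S^n)=\F$.
\end{proof}

\begin{theorem}\label{rigidH}
Let $X$ and $Y$ be connected $p$-local $H$-spaces of finite type. If
$A(X)\simeq A(Y)$, then $X\simeq Y$. In particular, this conclusion holds if
$\Omega\Sigma X\simeq\Omega\Sigma Y$ or $\Sigma X\simeq\Sigma Y$.
\end{theorem}

\begin{proof}
The space $A(X)$ lies in $\C$, being a retract of $\Omega\Sigma X$. Since $X$ is a
connected $H$-space, $E$ has a left inverse $\rho$ \cite{James}. By Lemma
\ref{natural}, the self-map $\rho ij$ is the identity on $V(X)$. It is therefore
injective on homology, and so an equivalence. Thus $j$ has a left inverse, and (c)
gives $A(X)\simeq X\times X'$ with $V(X')\cong V(A(X))/j_*V(X)$. Define $Y'$ in
the same way.

The map $i$ induces a natural homomorphism
\begin{equation}\label{embed}
V(A(X))/j_*V(X)\longrightarrow\tilde H_*(\Omega\Sigma X)/E_*\tilde H_*(X)
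=\bigoplus_{k\ge2}\tilde H_*(X)^{\otimes k}.
\end{equation}
It is injective. Indeed, suppose $x$ is primitive and $i_*x=E_*y$. Then $y$ is
primitive, because $E_*$ is an injective map of coalgebras. So $i_*x=i_*j_*y$,
and $x=j_*y$.

Suppose $f\colon X\to Y$ is injective on $V$, and hence on homology, in degrees
$\le n$. Then it is injective on the right side of \eqref{embed} in degrees
$\le n+1$. So $X'\to A(X)\to A(Y)\to Y'$ is injective on $V$ in degrees $\le n+1$.
By symmetry and Lemma \ref{trunc},
\[
X\sim_nY\ \Longrightarrow\ X'\sim_{n+1}Y'\ \Longrightarrow\ X\sim_{n+1}Y .
\]
Induction from $n=0$ and Proposition \ref{limit} give $X\simeq Y$.
\end{proof}

\end{document}
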